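\documentclass[prd,aps,tightenlines,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Critical Winding Number for Black Strings on a Brane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the Randall--Sundrum brane world, a heavy cosmic string can be enclosed
by a horizon that extends along the brane. The known conditions for this
rest on numerical examples and dimensional estimates. For momentarily
static, cylindrically symmetric configurations, we prove a sufficient
condition that involves only the energy density and geometry of the brane.
It holds for any such bulk geometry and any $AdS$ length, and exact
solutions of the constraints show that it is sharp. For type I strings it
gives a critical winding number, with its coefficient, proportional to
$(M_{\rm pl}/\eta)^6$. Here $M_{\rm pl}$ is the 5-dimensional Planck mass
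and $\eta$ is the breaking scale. Exact horizon-free data show that the
earlier value, proportional to $(M_{\rm pl}/\eta)^3$, is not sufficient.
Within the merger model of Nakano, Nakao and Yamaguchi, black strings can
still form for $\eta$ well below $M_{\rm pl}$.
\end{abstract}

\maketitle

\section{Introduction}

In the second model of Randall and Sundrum (RS) \cite{RS}, matter lives on a
brane of positive tension $\sigma$, while gravity also propagates in a
$Z_2$-symmetric 5-dimensional bulk. In units $c=\hbar=1$, the gravitational
constant, the bulk cosmological constant and the tension are
\begin{equation}
G=\frac{1}{M_{\rm pl}^3},\qquad \Lambda_5=-\frac{6}{l^2},\qquad
\sigma=\frac{3}{4\pi G l},
\end{equation}
where $l$ is the $AdS$ length. With $l_{0.1}=l/(0.1\,{\rm mm})$, one has
$M_{\rm pl}=6.7\times10^8\,l_{0.1}^{-1/3}$~GeV. Gravity is 5-dimensional
at distances below $l$, so a horizon can be infinitely long.

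Nakao, Nakamura and Mishima found such horizons numerically, in conformally
flat, momentarily static initial data with a particular density profile
\cite{NNM}. Their examples suggest that a string of line energy density
$\mu$ is black when its circumferential radius is less than
\begin{equation}
r_{\rm g}:=G\mu .
\end{equation}
Nakano, Nakao and Yamaguchi (NNY) applied this rule to type I cosmic
strings, whose winding number $n$ can grow by mergers \cite{NNY}. Taking the
thickness to be independent of $n$, they obtained a critical winding number
of order $(M_{\rm pl}/\eta)^3$, and they argued that the string network can
reach it.

Both inputs to this estimate need attention. The horizon rule is a form of
the hyperhoop conjecture \cite{IN}, which has been tested on particular
families of data \cite{tests}. Black holes on the brane have also been
studied in spherical symmetry \cite{spherical,TT}. However, we know of no
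counterpart for a string on a brane of the 4-dimensional theorems that derive
a horizon from a concentration of matter \cite{SY,BMO}. The difficulty is
that the matter on the brane does not determine the bulk geometry. As for the
thickness, in flat space it is known to grow as $\sqrt n$ \cite{giant}, and
Avadanei and Schlag have recently proved this \cite{AS}.

In this paper we derive a sharp horizon condition, with self-gravity treated
exactly, for momentarily static data with cylindrical symmetry. One
consequence is that a horizon exists, whatever the bulk geometry, if
\begin{equation}
r_{\rm g}>\frac{L}{2}+\frac{\pi R}{4},
\label{eq:hoop}
\end{equation}
where $L$ and $R$ are the proper and circumferential radii of the string.
For a type I string with gauge coupling $e$ and scalar self-coupling
$\lambda$, the critical winding number is
\begin{equation}
n_{\rm c}=\frac{\sqrt q}{2\pi^2\lambda}
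\left(\frac{M_{\rm pl}}{\eta}\right)^6,\qquad q:=\frac{2e^2}{\lambda}.
\label{eq:nc}
\end{equation}
We establish this from both sides. A uniform core, in a range of shapes
specified below, has a horizon in every bulk once $n\ge1.24\,n_{\rm c}$. In
an exact family of data the horizon first appears at $n_{\rm c}$, up to
explicitly bounded corrections that are small for
$\sigma^{1/4}\ll\eta\ll M_{\rm pl}$ and couplings of order unity.

The proof uses two ideas from geometry. One is the use of minimal surfaces
with a prescribed, varying contact angle, developed for rigidity theorems and
size estimates \cite{Gromov,capillary}. The other is the extremal role of the
$AdS$ soliton \cite{HM}, established by Brendle and Hung \cite{BH}. We derive
the forms of both that we need.

Section II states and proves the horizon condition. Section III applies it to
type I strings and constructs the exact data. Section IV works out the
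consequences for mergers in the expanding universe, and Sec.~V summarizes the
results and their limits.

\section{Horizon Condition for a String on the Brane}

Consider one side of a $Z_2$-symmetric initial hypersurface with vanishing
extrinsic curvature and smooth metric
\begin{equation}
d\ell^2=\gamma_{AB}dx^Adx^B+X^2d\varphi^2+W^2dz^2 .
\label{eq:metric}
\end{equation}
Here $\varphi$ has period $2\pi$, the string runs along $z$, and
$\gamma_{AB}$, $X$ and $W>0$ are arbitrary functions of the two coordinates
$x^A$. On the brane, $s$ denotes proper distance from the center of the
string, and $\rho(s)\ge0$ is the energy density, assumed continuous. The
constraints are \cite{NNM}
\begin{equation}
{}^{(4)}{\cal R}=-\frac{12}{l^2},\qquad
H=4\pi G(\sigma+\rho)=\frac3l+4\pi G\rho ,
\label{eq:constraints}
\end{equation}
where $H$ is the mean curvature of the brane for the normal pointing out of
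the bulk.

We require the space to be untrapped somewhere outside the string. Precisely,
we work in a compact triangular region $Q$ of the $x^A$-plane, bounded by the
regular axis $X=0$, the brane $0\le s\le s_{\rm out}$, and an outer curve.
The outer curve generates a smooth hypersurface of non-negative outward mean
curvature, which meets the brane at an interior angle less than $\pi/2$. Any
$Z_2$-symmetric cylinder with positive expansion provides such a boundary
after a slight tilt. No asymptotic condition is needed.

By a horizon we mean a marginal surface of the 5-dimensional spacetime,
called a Bulk-MS in Ref.~\cite{NNM}. For our data this is a minimal
hypersurface that meets the brane orthogonally.

Define a function $h(X)$ parametrically by
\begin{equation}
X=\frac{l\,\xi}{2(1-\xi^2)^{1/4}},\qquad
h=\frac1l\left(\frac2\xi+\xi\right),\qquad 0<\xi<1 .
\label{eq:h}
\end{equation}
Since $Xh=(1+\xi^2/2)(1-\xi^2)^{-1/4}$ and
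$X(h-3/l)=(1-\xi/2)(1-\xi)^{3/4}(1+\xi)^{-1/4}$, we have
\begin{equation}
\max\left(\frac1X,\frac3l\right)<h<\frac1X+\frac3l ,
\label{eq:hbounds}
\end{equation}
and $h=1/X+O(X)$ for small $X$. The function
$\omega:=-X\,dh/dX=2(1/\xi-\xi)/l$ satisfies
\begin{equation}
0<\omega<h,\qquad
\frac{6}{l^2}-\frac34h^2+\frac13\left(\omega+\frac h2\right)^2=0 .
\label{eq:identity}
\end{equation}
Now integrate along the brane the equation
\begin{equation}
\frac{d\Theta}{ds}=\frac3l+4\pi G\rho(s)-h\big(X(s)\big)\sin\Theta,
\qquad \Theta(0)=0 .
\label{eq:Theta}
\end{equation}
Our horizon condition is the following.

\medskip
{\it If $\Theta>\pi/2$ somewhere on $[0,s_{\rm out}]$, the data contain a
horizon of topology $S^2\times{\mathbb R}$. It crosses the brane at or
outside the first radius at which $\Theta=\pi/2$.}
\medskip

Equation (\ref{eq:Theta}) is singular at $s=0$. For small $\delta>0$, let
$\Theta_\delta$ solve
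\begin{equation}
\frac{d\Theta_\delta}{ds}=H-\frac{\delta}{l}-h\sin\Theta_\delta,\qquad
\Theta_\delta(s_1)=0,\quad s_1:=\delta\, l .
\label{eq:Thetadelta}
\end{equation}
It is positive for $s>s_1$. The term $-h\sin\Theta$ decreases with $\Theta$
on $[0,\pi/2]$, so in this range it cannot increase the difference between
two solutions. Hence, as $\delta\to0$, the $\Theta_\delta$ converge uniformly
from below to the unique solution of Eq.~(\ref{eq:Theta}).

For the proof, fix $\delta$ so small that $\Theta_\delta$ also exceeds
$\pi/2$ somewhere. Let $s_2<s_{\rm out}$ be the first point at which
$\Theta_\delta=\pi/2$. We shall find a horizon that crosses the brane at
$s\ge s_2$.

\subsection{Minimization Problem}

Put $w=XW$. Up to a factor $2\pi$, the volume per unit $z$ of a symmetric
hypersurface is the length of its generating curve in the metric
$w^2\gamma$. The geodesic curvature of the curve is the mean curvature of the
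hypersurface divided by $w$. In this metric the brane is therefore strictly
convex, and the outer curve is weakly convex.

Let $d$ be the distance to the axis within $Q$ in this metric. By
compactness, every brane point with $s>0$ has a shortest path $\Gamma$ to the
axis. By convexity, $\Gamma$ is a geodesic that leaves the brane
transversally and does not touch it again away from the axis.

The path is also regular at the axis. Take Fermi coordinates $(x,y)$ of
$\gamma$, with the axis at $x=0$, so that $w$ is $x$ times a smooth positive
function. Let $\tau$ be $\gamma$-arclength on $\Gamma$, and let $\psi$ be the
angle between $\Gamma$ and $\partial_x$. The geodesic equation gives
$dp_y/d\tau=O(w)$ for the momentum $p_y=w\sqrt{\gamma_{yy}}\sin\psi$, which
tends to zero at the axis. Thus $p_y=O(d)=O(x^2)$, and $\sin\psi=O(x)$. It
follows that $\Gamma$ generates a minimal hypersurface $\Sigma$ that is $C^1$
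across the axis, and hence smooth by elliptic regularity. By the maximum
principle, $\Sigma$ cannot touch the brane at $s=0$. If it starts at
$s<s_{\rm out}$, it cannot touch the outer boundary either.

We now minimize the continuous function
\begin{equation}
F(s)=d(s)-\int_0^s c\,w\,ds,\qquad
c=\begin{cases}1,& s\le s_1,\\ \cos\Theta_\delta,& s_1\le s\le s_2,\\
0,& s\ge s_2,\end{cases}
\end{equation}
over $[0,s_{\rm out}]$. The brane is not a geodesic, so $F(s_1)<0=F(0)$. At
$s_{\rm out}$ we have $c=0$, and a shortest path makes an acute angle with
the brane, so moving its end inward lowers $F$. The minimum is therefore at
an interior point $s_{\rm m}$.

Let $\Gamma$ be a shortest path for $s_{\rm m}$, with $\tau=0$ on the axis
and $\tau=T$ on the brane. Let $\theta\in(0,\pi)$ be its angle with the
brane, measured inside the enclosed region. Deform $\Gamma$ with outward
normal velocity $f(\tau)$, keeping its end on the brane. The end moves at the
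rate $\dot s=f(T)/\sin\theta$. Let $E$ be defined like $F$, with $d$ replaced
by the length of the deformed curve. It is minimized by $\Gamma$, and along
the deformation
\begin{equation}
\dot E=\int H_\Sigma\,f\,w\,d\tau+w\,(\cos\theta-c)\,\dot s ,
\label{eq:first}
\end{equation}
where $H_\Sigma$ is the mean curvature of the deformed hypersurface. Hence
$\cos\theta=c(s_{\rm m})$, which implies $s_{\rm m}>s_1$.

If $s_{\rm m}\ge s_2$, then $\theta=\pi/2$, and $\Sigma$ with its mirror
image is the required horizon. It remains to exclude $s_1<s_{\rm m}<s_2$, in
which case $\theta=\Theta_\delta(s_{\rm m})$.

\subsection{Second Variation}

In this subsection a prime means $d/d\tau$. Let ${\bf e}_\parallel$ and
${\bf e}_\perp$ be the unit tangent and outward normal of $\Gamma$. The
tangent and outward normal of the brane are
\begin{equation}
{\bf t}=\cos\theta\,{\bf e}_\parallel+\sin\theta\,{\bf e}_\perp,\qquad
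{\bf N}=\sin\theta\,{\bf e}_\parallel-\cos\theta\,{\bf e}_\perp .
\end{equation}
The curvatures of the two curves in the metric $\gamma$ are
$\kappa_{\rm b}=H-{\bf N}\cdot\nabla\ln w$ and
$\kappa_\Gamma=-{\bf e}_\perp\cdot\nabla\ln w$. At the moving end,
$\dot{\bf N}=\kappa_{\rm b}\dot s\,{\bf t}$ and
$\dot{\bf e}_\perp=(\kappa_\Gamma\dot s\cos\theta-f')\,{\bf e}_\parallel$.
Differentiating ${\bf N}\cdot{\bf e}_\perp=-\cos\theta$ gives
\begin{equation}
\dot\theta=(\kappa_{\rm b}+\kappa_\Gamma\cos\theta)\dot s-f'
=\left(H-\frac{w'}{w}\sin\theta\right)\dot s-f' .
\label{eq:angle}
\end{equation}
The variation of the mean curvature is the Jacobi operator. By the Gauss
equation it takes the form
\begin{equation}
\dot H_\Sigma={\cal J}f:=-\frac{(wf')'}{w}
-\frac12\left({}^{(4)}{\cal R}-{\cal R}_\Sigma+|{\cal K}|^2\right)f ,
\end{equation}
where ${\cal K}$ is the second fundamental form of $\Sigma$ and
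\begin{equation}
{\cal R}_\Sigma=-2\left(\frac{X''}{X}+\frac{W''}{W}+\frac{X'W'}{XW}\right).
\end{equation}
Differentiating Eq.~(\ref{eq:first}), we obtain
\begin{equation}
0\le\ddot E=\int_0^T f\,{\cal J}f\,w\,d\tau+wf\,(f'-bf)\Big|_T,\qquad
b:=\frac{H-d\Theta_\delta/ds}{\sin\theta}-\frac{w'}{w}\bigg|_T .
\end{equation}
Choose $f$ to be the lowest eigenfunction of ${\cal J}$ that is regular on
the axis and obeys $f'=bf$ at $T$. Then $f>0$ on $[0,T]$ and
${\cal J}f\ge0$. For $k:=(\ln XWf)'$, the boundary condition and
Eq.~(\ref{eq:Thetadelta}) give
\begin{equation}
k(T)=h\big(X(T)\big)+\frac{\delta}{l\sin\theta}>h\big(X(T)\big).
\label{eq:toolarge}
\end{equation}

We show that the bulk constraint forbids this. Write $u_1=X'/X$, $u_2=W'/W$
and $u_3=f'/f$, so that $k=u_1+u_2+u_3$. The inequality ${\cal J}f\ge0$ and
Eq.~(\ref{eq:constraints}) imply
\begin{equation}
k'+\frac12\left(k^2+u_1^2+u_2^2+u_3^2\right)\le\frac6{l^2}.
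\end{equation}
Since $u_2^2+u_3^2\ge(k-u_1)^2/2$, the difference $D:=k-h(X)$ obeys
\begin{align}
D'=k'+\omega u_1
&\le\frac6{l^2}-\frac34k^2+\left(\omega+\frac k2\right)u_1-\frac34u_1^2
\nonumber\\
&\le\frac6{l^2}-\frac34k^2+\frac13\left(\omega+\frac k2\right)^2
=\frac{D}{3}\,\big[\omega-2(k+h)\big].
\end{align}
In the last step we subtracted the identity (\ref{eq:identity}). Wherever
$D>0$ we have $k>h>\omega>0$, and so $D'<0$. Near the axis, both $k$ and $h$
equal $1/\tau+O(\tau)$, so $D\to0$. Therefore $D\le0$ on all of $\Gamma$.
This contradicts Eq.~(\ref{eq:toolarge}) and proves the horizon condition.

\subsection{Hoop Inequality}

For the part $s\le L$ of the brane, define
\begin{equation}
\mu=2\pi\int_0^L\rho X\,ds,\qquad R=\int_0^L\max(dX/ds,0)\,ds .
\end{equation}
If $X$ is increasing or has a single maximum, $R$ is the largest
circumferential radius.

Suppose that $\Theta\le\pi/2$ on $[0,L]$. Equations (\ref{eq:hbounds}) and
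(\ref{eq:Theta}) give $4\pi G\rho\le1/X+d\Theta/ds$. Multiplying by $X$ and
integrating by parts, we find
\begin{equation}
2r_{\rm g}\le L+X(L)\left[\Theta(L)-\frac\pi2\right]
+\int_0^L\left(\frac\pi2-\Theta\right)\frac{dX}{ds}\,ds
\le L+\frac\pi2R .
\end{equation}
Thus the inequality (\ref{eq:hoop}) forces a horizon. We have not assumed
that the string is thin compared with $l$.

\section{Gravitational Collapse of Type I String with Large Winding Number}

We use the Abelian Higgs model with the potential
$\lambda(|\phi|^2-\eta^2)^2/4$. Its Compton lengths are
$r_{\rm s}=1/(\sqrt\lambda\,\eta)$ and $r_{\rm v}=1/(\sqrt2\,e\eta)$, and
type I means $q=r_{\rm s}^2/r_{\rm v}^2>1$. From now on a prime means $d/ds$.
Take $\phi=|\phi|(s)e^{in\varphi}$ and $eA_\varphi={\cal A}(s)$, with
vanishing time derivatives and electric field. The Gauss and momentum
constraints then hold trivially, and
\begin{equation}
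\rho=|\phi|'^{\,2}+\frac{(n-{\cal A})^2|\phi|^2}{X^2}+\frac{B^2}{2}
+\frac\lambda4(|\phi|^2-\eta^2)^2,\qquad B=\frac{{\cal A}'}{eX}.
\end{equation}

In flat space, for fixed $q>1/4$ and $n\to\infty$, the axisymmetric
configurations of least energy have core radius and line energy density
\begin{equation}
2\sqrt{n\,r_{\rm s}r_{\rm v}}\,\big[1+O(n^{-1/2})\big]
\qquad{\rm and}\qquad
\frac{2\pi\eta^2}{\sqrt q}\,n\,\big[1+O(n^{-1/2})\big],
\label{eq:giant}
\end{equation}
respectively \cite{AS}. Apart from a wall whose width does not grow with $n$,
the core approaches the uniform state \cite{giant,AS}
\begin{equation}
\phi=0,\qquad B=B_0:=\sqrt{\lambda/2}\,\eta^2,\qquad
\rho=\rho_0:=\lambda\eta^4/2 .
\label{eq:core}
\end{equation}
We call a disc in this state that carries the whole flux $2\pi n/e$ a uniform
core. Its density defines a length and two ratios,
\begin{equation}
a:=\frac{1}{2\pi G\rho_0},\qquad
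\varepsilon:=\frac{r_{\rm s}}{a}
=\pi\sqrt\lambda\left(\frac{\eta}{M_{\rm pl}}\right)^3,\qquad
\chi:=\frac{\sigma}{\rho_0}=\frac{3a}{2l}.
\end{equation}
Since
$\chi\simeq1.4\times10^{-21}\lambda^{-1}l_{0.1}^{-2/3}(M_{\rm pl}/\eta)^4$,
it is negligible in the application of Sec.~IV. The number (\ref{eq:nc}) is
$n_{\rm c}=eB_0a^2=\sqrt q/(2\varepsilon^2)$, and a uniform core of
cross-sectional area $S$ has
\begin{equation}
\frac{n}{n_{\rm c}}=\frac{S}{2\pi a^2}=\frac{r_{\rm g}}{a}.
\label{eq:area}
\end{equation}

\subsection{Sufficient Winding Number}

First allow arbitrary field profiles. Completing squares in the manner of
Bogomol'nyi \cite{Bog}, and using $q>1$ and $B_0/e=\eta^2/\sqrt q$, we have
\begin{equation}
\sqrt q\,X\rho\ge(n-{\cal A})\big(|\phi|^2\big)'
+(\eta^2-|\phi|^2){\cal A}'
=\big[(n-{\cal A})(|\phi|^2-\eta^2)\big]' .
\end{equation}
On any brane geometry, therefore,
\begin{equation}
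\mu\ge\frac{2\pi\eta^2}{\sqrt q}\,n_L,\qquad
n_L:=n-(n-{\cal A})\left(1-\frac{|\phi|^2}{\eta^2}\right)\bigg|_{s=L}.
\label{eq:Bog}
\end{equation}
Here $n_L=n$ once either field has reached its vacuum value. By
Eq.~(\ref{eq:hoop}), every configuration with
\begin{equation}
n_L>\frac{\sqrt q\,M_{\rm pl}^3}{8\pi\eta^2}\,(2L+\pi R)
\end{equation}
has a horizon. For a uniform core of any shape, Eq.~(\ref{eq:area}) turns
this into
\begin{equation}
n>\frac{\pi(2L+\pi R)^2}{8S}\;n_{\rm c},
\end{equation}
where the prefactor depends on the shape but not on the size.

Equation (\ref{eq:Theta}) itself gives a better constant. Suppose that the
cross-section of a uniform core has Gaussian curvature between $0$ and
$a^{-2}$. This range runs from the flat disc to the sphere produced by
self-gravity in the $\chi\to0$ limit of the solutions below. Sturm comparison
gives $X\le s$ throughout the core, and $X\ge a\sin(s/a)$ in its part
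$s\le\pi a/2$. In particular $S\le\pi L^2$. If
\begin{equation}
n\ge\frac{\pi^2}{8}\,n_{\rm c},
\label{eq:sufficient}
\end{equation}
it follows that $L\ge\pi a/2$. On $(0,\pi a/2]$, as long as
$\Theta\le\pi/2$, Eq.~(\ref{eq:hbounds}) gives
\begin{equation}
\Theta'>\frac2a-\frac{\sin\Theta}{a\sin(s/a)} .
\end{equation}
Thus $\Theta-s/a$ increases wherever it is not positive, and $\Theta$ exceeds
$\pi/2$ by $s=\pi a/2$. Hence {\it such a core has a horizon whenever
Eq.~(\ref{eq:sufficient}) holds, for every bulk geometry allowed in Sec.~II
and every $l$.}

\subsection{Exact Initial Data}

To show that these conditions are realized, and that they cannot be
substantially lowered, we place a curved brane in a known vacuum bulk.
Tanahashi and Tanaka used this device for spherical black holes \cite{TT}.
Our bulk is the static slice of the $AdS$ soliton \cite{HM},
\begin{equation}
d\ell^2=d\tau^2+X^2d\varphi^2+W^2(dz^2+d\zeta^2),\qquad
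W^2=\cosh\frac{2\tau}{l},\quad X=\frac l2W\tanh\frac{2\tau}{l}.
\end{equation}
It is regular at $\tau=0$ and has ${}^{(4)}{\cal R}=-12/l^2$. Setting
$\xi=\tanh(2\tau/l)$ in Eq.~(\ref{eq:h}) shows that
$d\ln(XW^2)/d\tau=h(X)$.

Let the brane be the curve that starts on the axis with $\theta=0$ and obeys
\begin{equation}
\tau'=\cos\theta,\qquad W\zeta'=\sin\theta .
\end{equation}
We keep the region between this curve and the axis. The leaves
$\zeta={\rm const}$ are totally geodesic and meet the brane at the angle
$\theta$. By Eq.~(\ref{eq:angle}) with $f=W$, the brane constraint is
\begin{equation}
\theta'=H-h\sin\theta .
\label{eq:theta}
\end{equation}
Therefore $\theta=\Theta$ in these data.

If $\theta$ reaches $\pi/2$, the corresponding leaf is a horizon. Conversely,
suppose that $0<\theta<\pi/2$ for all $s>0$. Consider any hypersurface of
non-positive outward mean curvature that meets the brane orthogonally, if at
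all, and bounds a region that is compact, or periodic in $z$ with compact
quotient. The maximum of $\zeta$ over the region is attained on the
hypersurface. It is not attained on the brane, since there $-{\bf N}$ is
tangent to the hypersurface and $-{\bf N}\cdot\nabla\zeta=\cos\theta/W>0$. If
it is attained off the brane, the strong maximum principle makes the
hypersurface contain a whole leaf, and the maximum is again attained on the
brane. So there is no marginal or outer trapped hypersurface of this kind,
symmetric or not.

It follows that {\it these data have a horizon if and only if $\Theta$
reaches $\pi/2$.} The condition of Sec.~II is thus sharp for every $l$.

Using $XW^2=(l^2/6)\,dW^3/d\tau$, we can integrate Eq.~(\ref{eq:theta}) once:
\begin{equation}
W\sqrt{W^4-1}\,\sin\theta=W^3-1+m,\qquad
m(s):=\frac1\sigma\int_0^s\rho\,(W^3)'\,ds .
\label{eq:integral}
\end{equation}
Consequently $m\le m_*(W):=W\sqrt{W^4-1}-W^3+1$. Because $h>3/l$, the
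function $m_*$ has positive derivative. It rises from $0$ at $W=1$ to $1$ at
$W=\infty$.

We now specify the fields. For $s\le s_0$ we take the uniform core
(\ref{eq:core}), where $s_0$ is fixed by ${\cal A}(s_0)=n$. For $s\ge s_0$ we
put ${\cal A}=n$. In the wall $s_0\le s\le s_0+\pi r_{\rm s}$ we take
\begin{equation}
|\phi|=\eta\sin v,\qquad v=\frac{s-s_0}{2r_{\rm s}},\qquad{\rm so\ that}\qquad
\rho=\frac{\rho_0}{2}(\cos^2v+\cos^4v).
\end{equation}
Outside the wall $|\phi|=\eta$ and $\rho=0$. The fields are continuous and
piecewise smooth, and $\rho$ is continuous and non-increasing. The core
energy equals the lower bound (\ref{eq:Bog}) with $n_L=n$. For $\chi\ll1$ and
fixed $q$, the wall adds only a fraction $O(n^{-1/2})$. These strings
therefore have nearly the least energy allowed by their winding number.

In the core, $H=H_0:=2(1+\chi)/a$ and $m=(W^3-1)/\chi$. Equations
(\ref{eq:theta}) and (\ref{eq:integral}) give a solution regular on the axis,
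with
\begin{equation}
\frac{\sin\theta}{X}=\frac{2H_0}{3}\,\frac{W^2+W+1}{W^3+W^2+W+1},\qquad
\theta'=\frac{H_0}{3}\,\frac{3W^3+W^2+W+1}{W^3(W^3+W^2+W+1)} .
\end{equation}
Both expressions lie between $H_0/(2W^3)$ and $H_0/2$. Since $m<1$ implies
$W^3<1+\chi$, both lie in the interval $(1/a,(1+\chi)/a]$. Their product is
$(1-\cos\theta)'/X$, so Eq.~(\ref{eq:area}) yields
\begin{equation}
\frac{n}{n_{\rm c}}<1-\cos\theta(s_0)\le(1+\chi)^2\frac{n}{n_{\rm c}} .
\label{eq:sandwich}
\end{equation}
Let $n_*$ be the value of ${\cal A}$ at which the core solution reaches
$\theta=\pi/2$. Then
\begin{equation}
\frac{n_{\rm c}}{(1+\chi)^2}\le n_*<n_{\rm c}.
\end{equation}
By reflection symmetry, the core solution closes up at ${\cal A}=2n_*$.

For every $n<2n_*$ the solution extends to an open brane. Indeed, for
$s>s_0$ an integration by parts gives
$\sigma m\ge\int_{s_0}^s(W^3-1)(-\rho')\,ds$, which is positive and
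non-decreasing. Hence $\sin\theta>0$, so $\zeta$ increases and the brane does
not cross itself. The bound $m\le m_*(W)$ keeps it away from the axis.
Outside the wall $m$ is constant, and $\theta'=3/l-h<0$ whenever
$\theta=\pi/2$. If the brane leaves the wall with $\theta>\pi/2$, it narrows
until it reaches the simple turning point $m_*(W)=m$, and then it widens. In
all cases $\theta<\pi/2$ eventually, and $X\to\infty$.

\subsection{Threshold of Horizon Formation}

Since $\theta'\le H$, the wall raises $\theta$ by at most
\begin{equation}
\Delta:=\int_{\rm wall}H\,ds=\pi\varepsilon\left(\frac78+2\chi\right).
\end{equation}
Outside the wall, $\theta$ cannot reach $\pi/2$ from below. We have
$\pi/2-\theta\ge\cos\theta$ for acute $\theta$, so there is no horizon if
$\cos\theta(s_0)>\Delta$. With Eq.~(\ref{eq:sandwich}), this gives the
following result for all $l$, $\eta$, $\lambda$ and $q>1$.

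\medskip
{\it The exact data exist for every winding number $0<n<2n_*$, and they have}
\begin{equation}
\begin{array}{ll}
\mbox{\it a horizon}&\mbox{\it if}\quad n\ge n_*,\
\mbox{\it in particular if}\ n\ge n_{\rm c},\\[4pt]
\mbox{\it no horizon}\quad&\mbox{\it if}\quad
n<\dfrac{1-\Delta}{(1+\chi)^2}\,n_{\rm c}.
\end{array}
\label{eq:threshold}
\end{equation}
\medskip

The geometry is simple for $\chi\to0$. The bulk becomes flat, and the
cross-section of the brane is a spherical cap of radius $a$, joined through
the wall to a catenoid. Asymptotically flat boundaries of this kind are
studied in Ref.~\cite{EK}. At the edge of the cap $X=a\sin\theta$ and
$r_{\rm g}=a(1-\cos\theta)$. The threshold is the hemisphere, for which
$R=r_{\rm g}=a$.

The rule $R<r_{\rm g}$ used by NNY is therefore exact for these cores in this
limit. What fails is the assumption $R\simeq r_{\rm s}$. With the line
density (\ref{eq:giant}), their condition $r_{\rm g}>r_{\rm s}$ reads
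$n>n_{\rm NNY}$, where
\begin{equation}
n_{\rm NNY}=\varepsilon\,n_{\rm c}.
\label{eq:ratio}
\end{equation}
For small $\varepsilon$ and $\chi$, Eq.~(\ref{eq:threshold}) provides
horizon-free strings over almost the whole range $n_{\rm NNY}<n<n_{\rm c}$.
At $n=n_{\rm NNY}$ gravity is still weak, with
$r_{\rm g}/R\simeq\sqrt{\varepsilon/2}$.

For general matter distributions, the rule $R<r_{\rm g}$ is itself not
sufficient. Stop the uniform core at an angle $\theta_1<\pi/2$. Continue it
with the lower density $4\pi G\rho=h\sin\theta_1-3/l$, which keeps $\theta$
constant, and set $\rho=0$ for $s>L$. The two jumps in $\rho$ can be smoothed
with $\theta<\pi/2$ throughout, so there is no horizon. Taking
$\theta_1\to\pi/2$, $\chi\to0$ and then $L/a\to\infty$, we get $R\simeq a$
and $r_{\rm g}/L\to1/2$. Thus the term $L/2$ in Eq.~(\ref{eq:hoop}) is
necessary, and its coefficient cannot be reduced.

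\section{Formation of Black Strings by Repeated Mergers}

We now insert $n_{\rm c}$ into the merger model of Ref.~\cite{NNY}. The
results of this section are estimates that depend on that model. In it, the
typical winding number is $n\simeq\sqrt N$, and the number of mergers is
\begin{equation}
N=\frac PY\left[\left(\frac{t}{t_{\rm tr}}\right)^Y-1\right],
\qquad Y:=P+Z .
\end{equation}
Here $P$ is the merger rate per logarithmic time, $Z\in[0,1]$ measures the
efficiency of zipping, and $t_{\rm tr}$ is the end of the friction dominated
era. For $n_{\rm c}\gg1$, black strings appear at
\begin{equation}
t_{\rm f}=t_{\rm tr}\left[\frac{Yq}{4\pi^4\lambda^2P}
\left(\frac{M_{\rm pl}}{\eta}\right)^{12}\right]^{1/Y}.
\end{equation}
The estimate of $t_{\rm tr}$ in Ref.~\cite{NNY} can be written as
\begin{equation}
\frac{t_{\rm tr}}{t_*}=C\,{\cal U}\left(\frac{M_{\rm pl}}{\eta}\right)^4,
\qquad
{\cal U}:=\frac{l_{0.1}^{4/3}}{{\cal N}_{\rm tr}^{1/2}\nu^2\alpha^2}.
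\end{equation}
In this formula ${\cal N}_{\rm tr}$ counts helicity states, $\nu$ is a
friction parameter, and $\alpha\eta^2$ is the line density at $n=1$. The
constant is $C=8.8\times10^{-16}$ if $t_*$ is the time of matter-radiation
equality, and $C=4.2\times10^{-21}$ if $t_*=14$~Gyr. The requirement
$t_{\rm f}\le t_*$ becomes
\begin{equation}
\frac{\eta}{M_{\rm pl}}\ge
\left[(C\,{\cal U})^Y\frac{Yq}{4\pi^4\lambda^2P}\right]^{\frac1{4Y+12}} .
\label{eq:eta}
\end{equation}
We denote the resulting lower bounds on $\eta$ by $\eta_{\rm RD}$ and
$\eta_{\rm MD}$, respectively.

\subsection{Evolution without Zipping}

For $Z=0$ and the reference value $P=0.4$, Eq.~(\ref{eq:eta}) gives
\begin{equation}
\frac{\eta_{\rm RD}}{M_{\rm pl}}\simeq0.23\,{\cal F}_{\rm nz},\qquad
\frac{\eta_{\rm MD}}{M_{\rm pl}}\simeq0.16\,{\cal F}_{\rm nz},\qquad
{\cal F}_{\rm nz}={\cal U}^{1/34}\left(\frac{q}{\lambda^2}\right)^{5/68}.
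\end{equation}
The corresponding coefficients in Ref.~\cite{NNY} are $0.16$ and $0.085$.
Even at $\eta=0.23M_{\rm pl}$, with $\lambda=1$, we have
$\varepsilon\simeq0.04$ and $n_{\rm c}\simeq3\times10^2\sqrt q$. The wall is
then thin, and the two bounds in Eq.~(\ref{eq:threshold}) differ by about ten
percent.

\subsection{Evolution with Zipping}

For $Z=1$ and $P\ll1$, we obtain
\begin{equation}
\frac{\eta_{\rm RD}}{M_{\rm pl}}\simeq0.079\,{\cal F}_{\rm zp},\qquad
\frac{\eta_{\rm MD}}{M_{\rm pl}}\simeq0.037\,{\cal F}_{\rm zp},\qquad
{\cal F}_{\rm zp}=\left(\frac{{\cal U}\,q}{\lambda^2P}\right)^{1/16}.
\end{equation}
These coefficients replace $0.031$ and $0.0092$. At $\eta=0.037M_{\rm pl}$
and $\lambda=1$, the required winding number is about $6\times10^3$ times
the earlier one. The bound on $\eta$ nevertheless moves only by a factor of
four, because of the small exponent in Eq.~(\ref{eq:eta}).

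\subsection{Present Abundance}

In the same model, the present energy density of black strings is
proportional to $\mu/t_{\rm f}$ for formation in the radiation era, and to
$\mu/t_{\rm f}^{2/3}$ for formation in the matter era. By
Eq.~(\ref{eq:ratio}), $\mu$ at formation is larger than the NNY value by a
factor $\varepsilon^{-1}$, and $t_{\rm f}$ is larger by
$\varepsilon^{-2/Y}$. Their two expressions for the abundance must therefore
be multiplied by
\begin{equation}
\varepsilon^{\frac2Y-1}\qquad{\rm and}\qquad\varepsilon^{\frac4{3Y}-1},
\end{equation}
respectively. Both factors are less than unity for $Y<4/3$. The black strings
are heavier, but their later formation outweighs this.

\section{Summary and Discussion}

We have proved that a momentarily static, cylindrically symmetric
configuration on the RS brane has a horizon whenever the solution of
Eq.~(\ref{eq:Theta}) exceeds $\pi/2$. The condition uses only quantities
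measured on the brane, and it is sharp for every $AdS$ length. It implies the
hoop inequality (\ref{eq:hoop}). For type I strings it gives the critical
winding number (\ref{eq:nc}), in the precise sense of
Eqs.~(\ref{eq:sufficient}) and (\ref{eq:threshold}). For small $\varepsilon$
and $\chi$, the critical string has radius $a=M_{\rm pl}^3/(\pi\lambda\eta^4)$
and line density $M_{\rm pl}^6/(\pi\lambda\eta^4)$. Both are independent of
the gauge coupling.

Like Ref.~\cite{NNM}, we have identified a black string by a marginal surface
at a moment of time symmetry. We have not evolved the data. In particular, we
have not excluded collapse below $n_{\rm c}$ caused by a violent collision or
by strong gravitational waves in the bulk.

At finite $l$, the exact branes are open but not asymptotically conical:
Eq.~(\ref{eq:integral}) gives $X\propto s^{2/3}$ at large distances. The
sufficient conditions do not depend on the far field, so they are unaffected.
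For the horizon-free examples with $\chi\ll1$, this behavior sets in only at
distances of order $l\gg a$, and it disappears as $l\to\infty$. We have not
constructed their matching to a conical exterior at finite $l$.

Finally, the growth law for $n$ in Sec.~IV was taken from Ref.~\cite{NNY}.
Collisions can also unzip heavy strings \cite{unzip}, which would slow this
growth. Whether a realistic type I network reaches winding numbers of order
$(M_{\rm pl}/\eta)^6$ remains open.

\end{document}
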